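\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title{On admissible groups and Hilbert modular surfaces}
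\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the function field of a complex surface. Let $G$ be a finite group whose Sylow subgroups are abelian of rank at most $2$, and which acts with determinant $1$ on its chief factors of rank $2$. We study whether $G$ is the Galois group of a maximal subfield of a central division algebra over $F$. We prove that it is if $G$ is solvable. Otherwise $G$ has a direct factor $\PSL_2(p)$, and it suffices that $F$ have a $\PSL_2(p)$-extension which does not embed in an $\SL_2(p)$-extension. For $F=\bC(x,y)$ this condition is also necessary. Using symmetric Hilbert modular surfaces, we construct such extensions for seventeen primes $p$. As applications, we obtain non-solvable crossed product division algebras over every such $F$, and we determine the admissible groups of order less than $72$ over $\bC(x,y)$.
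\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The admissibility problem of Schacher \cite{Sch} ties inverse Galois theory to the structure of division algebras. A finite Galois extension $E/F$ is \emph{adequate} if $E$ is a maximal subfield of a central division algebra over $F$. A finite group is \emph{admissible} over $F$ if it is the Galois group of an adequate extension. The problem is to determine the admissible groups over a given field \cite[Problem~11.1]{ABGV}. We consider it for function fields of complex surfaces. Here are two basic examples over fields of dimension two.

\begin{example}
The symbol algebra $(x,y)_{ab}$ of degree $ab$ over $\bC(x,y)$ is a division algebra, and $\bC(x^{1/a},y^{1/b})$ is a maximal subfield. Hence every finite abelian group with two generators is admissible over $\bC(x,y)$.
\end{example}

\begin{example}\label{ex:HHK}
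Let $F$ be the function field of a curve over $\bC((t))$. Harbater, Hartmann and Krashen \cite{HHK} proved that a finite group is admissible over $F$ if and only if
\begin{equation}\tag{S}\label{eq:S}
\text{every Sylow subgroup is abelian of rank at most $2$.}
\end{equation}
\end{example}

Related results over two-dimensional complete local domains and over $p$-adic curves are due to Neftin and Paran \cite{NP} and to Reddy and Suresh \cite{RS}. In these papers the division algebras are constructed by patching, which needs a complete base. Over $\bQ$, Sonn \cite{Son} settled the problem for solvable groups, and the non-solvable case is open.

Condition \eqref{eq:S} is also necessary over $\bC(x,y)$ \cite[Corollary~3.8]{HHK}. Patching is not available over this field, and the converse is left open in \cite{HHK}.

\begin{question}\label{question}
Let $G$ be a finite group satisfying \eqref{eq:S}.
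\begin{itemize}
\item Is $G$ admissible over $\bC(x,y)$?
\item In particular, can a non-solvable group be admissible over $\bC(x,y)$?
\end{itemize}
\end{question}

We answer the second question affirmatively. We study the first for the following class of groups.

\begin{definition}\label{def:unimodular}
A finite group $G$ is \emph{unimodular} if, for every prime $\ell$, it acts through $\SL_2(\bF_\ell)$ on each of its chief factors of order $\ell^2$.
\end{definition}

There is no condition at $\ell=2$, and none on cyclic or nonabelian chief factors. Our main result is the following theorem, which is proved in Section~\ref{sec:groups}.

\begin{theorem}\label{thm:main}
Let $F$ be the function field of a smooth projective complex surface $S$, and let $G$ be a unimodular finite group satisfying \eqref{eq:S}.
\begin{enumerate}
\item If $G$ is solvable, then $G$ is admissible over $F$.
\item If $G$ is not solvable, then $G\simeq O\times\PSL_2(p)$, where $O$ has odd order and $p\ge5$ is a prime with $p\equiv\pm3\pmod 8$. The group $G$ is admissible over $F$ provided that
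\begin{equation}\tag{$\mathrm N_p$}\label{eq:N}
\text{some $\PSL_2(p)$-extension of $F$ lies in no $\SL_2(p)$-extension of $F$.}
\end{equation}
If $\Br(S)=0$, for instance if $F=\bC(x,y)$, then \eqref{eq:N} is also necessary.
\item Condition \eqref{eq:N} holds for every $F$ when $p$ is one of
\begin{equation}\label{eq:primes}
\begin{gathered}
5,\ 13,\ 29,\ 37,\ 53,\ 61,\ 101,\ 109,\ 149,\\
157,\ 173,\ 181,\ 197,\ 229,\ 269,\ 293,\ 317.
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

As far as we know, the next corollary gives the first non-solvable admissible groups over $\bC(x,y)$.

\begin{corollary}\label{cor:simple}
For $p$ in \eqref{eq:primes}, the simple group $\PSL_2(p)$ is admissible over the function field of every complex surface. In particular this holds for $A_5\simeq\PSL_2(5)$.
\end{corollary}

For small groups the theorem gives a complete answer.

\begin{corollary}\label{cor:72}
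A group of order less than $72$ is admissible over $\bC(x,y)$ if and only if it satisfies \eqref{eq:S}.
\end{corollary}

Theorem~\ref{thm:main} does not settle the first part of Question~\ref{question} in full. It says nothing about groups which are not unimodular, the smallest being $\bF_9\rtimes\bF_9^\times$. It also does not decide \eqref{eq:N} for the primes outside \eqref{eq:primes}.

\vspace{1em}

The adequate extension is built as a tower, one prime at a time. At each stage we construct a Galois extension together with a Brauer class which it splits. There are three constructions.
\begin{enumerate}
\item The \emph{cyclic step} adjoins a cyclic normal $\ell$-subgroup to a group with cyclic Sylow $\ell$-subgroups. The new radicand is a product of conjugates of a norm. The norm is taken from a finite extension inside a completion, chosen so large that all unwanted symbols vanish.
\item The \emph{unimodular step} adjoins a normal Sylow subgroup $(\bZ/q)^2$. The determinant condition makes a symbol of degree $q^2$ Galois invariant.
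\item The \emph{simple step} starts the tower with $\PSL_2(p)$. The obstruction to lifting to $\SL_2(p)$ is always twice a class split by the extension. It is nonzero for a congruence cover of the symmetric Hilbert modular surface of $\bQ(\sqrt p)$. The list \eqref{eq:primes} comes from Hirzebruch's determination of the rational surfaces of this kind \cite{Hir78}.
\end{enumerate}

Some of the ingredients are classical. Split embedding problems with abelian kernel and local conditions are solved by corestriction and weak approximation; see Saltman \cite{Sal} for the general theory. Forcing new ramification to split in an auxiliary field is the idea behind the Scholz--Reichardt method \cite[Chapter~2]{Ser}. For $p=5$ the cover in the simple step is the icosahedral cover studied in \cite{Hir77}.

\section{Relative Brauer groups and divisorial valuations}

Throughout, $F$ is the function field of a smooth projective complex surface $S$, and $\ell$ is a prime. We write $|G|_\ell$ for the order of a Sylow $\ell$-subgroup of $G$. For a field $M$, we let $\Gamma_M$ be its absolute Galois group and $\Br(E/M)$ the kernel of $\Br(M)\to\Br(E)$.

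All fields whose Brauer groups we consider contain $\bC$. We use $e^{2\pi i/n}$ to identify $H^1(M,\bZ/n)$ with $M^\times/M^{\times n}$ and to define symbols $(u,w)_n\in\Br(M)$. We recall the following facts; see \cite{GS}. Symbols are bimultiplicative, and they are alternating because $-1$ is an $n$-th power. They satisfy
\begin{equation}\label{eq:symbols}
(u^c,w)_{ac}=(u,w)_a,\qquad \cores_{L/M}(u,y)_n=(u,N_{L/M}(y))_n
\end{equation}
for $u,w\in M^\times$, a finite extension $L/M$, and $y\in L^\times$.

A \emph{divisorial valuation} is the valuation of a prime divisor on some normal model. Its residue field is the function field of a curve. If $u$ is a unit and $t$ is a uniformizer, the residue of $(u,t)_n$ is the class of $\bar u^{\pm1}$. In particular, when $n$ is a power of $\ell$,
\begin{equation}\label{eq:order}
(u,t)_n\text{ has order $n$ if $\bar u$ is not an $\ell$-th power.}
\end{equation}
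This holds over the completion as well. The $n$-th powers form an open subgroup of the multiplicative group of the completion. Hence, by weak approximation, we may prescribe an element modulo $n$-th powers in finitely many completions.

\begin{lemma}\label{lem:adequate}
A Galois extension $E/F$ with group $G$ is adequate if and only if, for every prime $\ell$, the group $\Br(E/F)$ has an element of order $|G|_\ell$.
\end{lemma}

\begin{proof}
The sum of such elements has order $|G|$. It is represented by a crossed product of degree $|G|$ containing $E$. Since the period divides the index, this is a division algebra. The converse follows from de Jong's theorem \cite{dJ} that period equals index over $F$.
\end{proof}

\begin{lemma}\label{lem:cores}
Let $E/F$ be Galois and let $F\subseteq M\subseteq E$. Then $\cores_{M/F}$ maps $\Br(E/M)$ into $\Br(E/F)$.
\end{lemma}

\begin{proof}
By the double coset formula, $(\cores_{M/F}\beta)_E$ is a sum of Galois conjugates of $\beta_E$.
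\end{proof}

The next lemma plays the role of the Chebotarev density theorem.

\begin{lemma}\label{lem:chebotarev}
Let $E/F$ be Galois with group $H$, and let $C$ be a subgroup of $H$. Then $E$ has a divisorial valuation which is unramified over $F$ and has decomposition group $C$.
\end{lemma}

\begin{proof}
Choose a smooth affine model $Y$ of $E$ on which $H$ acts freely. Embed $Y/C$ in some $\mathbb A^N$, and let $f\colon Y\to\mathbb A^N$ be the resulting map. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jou}, the inverse image $R$ of a general hyperplane $\Lambda$ is an irreducible curve. It is stable under $C$.

Let $h\in H\setminus C$. Then $f(hy)\ne f(y)$ for all $y\in Y$. Hence the pairs $(y,\Lambda)$ with $f(y),f(hy)\in\Lambda$ form a variety of dimension $2+(N-2)=N$. For general $\Lambda$ there are therefore only finitely many such $y$, so $hR\neq R$. The valuation of $R$ has the required properties.
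\end{proof}

\section{The cyclic step}

In this section we adjoin a cyclic normal subgroup. The case $A=1$ is allowed, and it will be used for $\PSL_2(p)$.

\begin{proposition}\label{prop:cyclic}
Let $E_0/F$ be Galois with group $H$, and suppose that a Sylow $\ell$-subgroup $C$ of $H$ is cyclic. Let $A$ be a cyclic $\ell$-group with an action of $H$ which is trivial on $C$, and put $G=A\rtimes H$. Then there is a Galois extension $E/F$ with group $G$, containing $E_0$, such that $\Br(E/F)$ has an element of order $|G|_\ell$.
\end{proposition}

\begin{proof}
Identify $A$ with $\bZ/a$. Put $c=|C|$, $n=ac$ and $M=E_0^C$. Let $\tilde v$ be a valuation of $E_0$ as in Lemma~\ref{lem:chebotarev}, and let $v_1$ and $v$ be its restrictions to $M$ and $F$. The completions satisfy
\[
M_{v_1}=F_v,\qquad (E_0)_{\tilde v}=E_0\otimes_M M_{v_1}.
\]
Write $E_0=M(U)$ with $U^c=u\in M^\times$. As $\tilde v$ is unramified, we may take $u$ to be a unit at $v_1$. If $c>1$, the residue $\bar u$ is not an $\ell$-th power, because the residue extension has degree $c$. If $c=1$, we choose $U=u$ to be a unit with this property.

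\emph{The auxiliary field.}
The valuations $h\tilde v$ with $h\in H\setminus C$ differ from $\tilde v$. Choose $z\in E_0^\times$ such that $z/U$ is an $a$-th power in the completion at $\tilde v$, and $z$ is an $a$-th power in the completion at each such $h\tilde v$. Then every element of the finite set
\[
T=\{z/U\}\cup\{h^{-1}(z): h\in H\setminus C\}
\]
has an $a$-th root in $(E_0)_{\tilde v}=\bigoplus_{i=0}^{c-1}M_{v_1}U^i$. The coordinates of these roots are algebraic over $M$, since they are $E_0$-linear combinations of the $C$-conjugates of the roots. Let $L\subset M_{v_1}$ be the finite extension of $M$ generated by the coordinates. Then:
\begin{itemize}
\item $L$ has a valuation $v_L$ over $v$ whose completion is $F_v$;
\item $L'=E_0\otimes_M L$ is a field in which every element of $T$ is an $a$-th power.
\end{itemize}

Choose $y\in L^\times$ which is a uniformizer at $v_L$ and an $n$-th power in the other completions of $L$ over $v$. Put $w_1=N_{L/M}(y)=N_{L'/E_0}(y)$. By \eqref{eq:symbols}, for $t\in T$ we have $(t,w_1)_a=\cores_{L'/E_0}(t,y)_a=0$ in $\Br(E_0)$. Applying $h$ to this equality when $t=h^{-1}(z)$, we obtain
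\begin{equation}\label{eq:vanishing}
(z,w_1)_a=(U,w_1)_a,\qquad (z,h(w_1))_a=0\quad\text{for }h\in H\setminus C.
\end{equation}

\emph{The extension.}
Let $\Gamma_F$ act on $A$ through the surjection $\pi\colon\Gamma_F\to H$. The subgroup $\Gamma_M$ acts trivially, so $w_1$ defines a class in $H^1(M,A)$. Let $\xi$ be a cocycle representing its corestriction to $F$. Then $\rho=(\xi,\pi)$ is a homomorphism $\Gamma_F\to G$. Let $E$ be the fixed field of its kernel.

Choose representatives $h$ of $H/C$, including $1$, and integers $r_h$ such that $h$ acts on $A$ as $r_h$, with $r_1=1$. By the double coset formula, the restriction of $\xi$ to $\Gamma_{E_0}$ is the Kummer class of
\[
w=\prod_{h\in H/C}h(w_1)^{r_h}.
\]
Thus $E=E_0(w^{1/a})$.

\emph{The Brauer class.}
Put $\beta=(u,w_1)_n\in\Br(M)$. By \eqref{eq:symbols} and \eqref{eq:vanishing},
\[
\beta_{E_0}=(U,w_1)_a=(z,w_1)_a=(z,w)_a.
\]
Hence $E$ splits $\beta$. By Lemma~\ref{lem:cores}, it also splits
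\[
\alpha=\cores_{M/F}\beta=\cores_{L/F}(u,y)_n.
\]
The image of $\alpha$ in $\Br(F_v)$ is the sum of the corestrictions from the completions of $L$ over $v$. By the choice of $y$, only $v_L$ contributes. Its contribution has order $n$ by \eqref{eq:order}. Since $n\alpha=0$, the class $\alpha$ has order $n=|G|_\ell$.

Finally, $n$ divides $[E:F]$ because $E$ splits $\alpha$. This forces $[E:E_0]=a$, so $\rho$ is surjective.
\end{proof}

\section{The unimodular step}

\begin{proposition}\label{prop:unimodular}
Let $E_0/F$ be Galois with group $H$ of order prime to $\ell$, and let $q>1$ be a power of $\ell$. Suppose that $H$ acts on $A=(\bZ/q)^2$, with determinant $1$ on $A/\ell A$. Then there is a Galois extension $E/F$ with group $A\rtimes H$, containing $E_0$, such that $\Br(E/F)$ has an element of order $q^2$.
\end{proposition}

\begin{proof}
The kernel of the surjection $\GL_2(\bZ/q^2)\to\GL_2(\bZ/q)$ is an $\ell$-group. By the Schur--Zassenhaus theorem, the action of $H$ lifts to $\tilde A=(\bZ/q^2)^2$. The determinant of the lift takes values in the $\ell$-group of units congruent to $1$ modulo $\ell$. It is therefore trivial.

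Apply Lemma~\ref{lem:chebotarev} with $C=1$ to obtain a valuation $\tilde v$ of $E_0$. Choose $y_1,y_2\in E_0^\times$ as follows. At $\tilde v$, the element $y_1$ is a unit whose residue is not an $\ell$-th power, and $y_2$ is a uniformizer. In the completions at the other conjugates of $\tilde v$, both are $q^2$-th powers.

The pair $(y_1,y_2)$ defines a class in $H^1(E_0,\tilde A)$. Let $\tilde\xi\in H^1(F,\tilde A)$ be its corestriction, and let the pair $(u,w)$ represent the restriction of $\tilde\xi$ to $E_0$. This restriction is the sum of the $H$-conjugates of $(y_1,y_2)$. Hence $u/y_1$ and $w/y_2$ are $q^2$-th powers in the completion at $\tilde v$. It follows from \eqref{eq:order} that
\[
\beta=(u,w)_{q^2}\in\Br(E_0)
\]
has order $q^2$. It also follows that $E=E_0(u^{1/q},w^{1/q})$ has degree $q^2$ over $E_0$.

As in the proof of Proposition~\ref{prop:cyclic}, the image of $\tilde\xi$ in $H^1(F,A)$ gives a homomorphism $\Gamma_F\to A\rtimes H$ whose kernel has fixed field $E$. It is surjective by the degree count. Moreover
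\[
\beta_E=q^2\,(u^{1/q},w^{1/q})_{q^2}=0.
\]

The class of $(u,w)$ in $E_0^\times\otimes\tilde A$ is invariant under the diagonal action of $H$. Thus, modulo $q^2$-th powers, $(h(u),h(w))$ is obtained from $(u,w)$ by a matrix of determinant $1$. Since the symbol is alternating, $\beta$ is $H$-invariant. Therefore $\alpha=\cores_{E_0/F}\beta$ restricts to $|H|\beta$, and so $\alpha$ has order $q^2$. It lies in $\Br(E/F)$ by Lemma~\ref{lem:cores}.
\end{proof}

\section{The simple step}

In this section $p\geq5$ is a prime with $p\equiv\pm3\pmod8$, and $\Sigma=\PSL_2(p)$. The Sylow subgroups of $\Sigma$ of odd order are cyclic. A Sylow $2$-subgroup $V$ is a Klein four-group, and its inverse image in $\SL_2(p)$ is the quaternion group of order $8$.

\subsection{The lifting obstruction}

Let $E/F$ be Galois with group $\Sigma$. Pulling back the central extension $\SL_2(p)\to\Sigma$ gives a class
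\[
o(E/F)\in H^2(F,\bZ/2)\subset\Br(F).
\]
It vanishes exactly when $\Gamma_F\to\Sigma$ lifts to $\SL_2(p)$. Any lift is surjective, since the central extension does not split. Thus \eqref{eq:N} says that $o(E/F)\ne0$ for some $E$.

Put $M=E^V$ and write $E=M(\sqrt u,\sqrt w)$. For any basis $\chi_1,\chi_2$ of $H^1(V,\bZ/2)$, the class of the quaternion group is $\chi_1^2+\chi_1\chi_2+\chi_2^2$. Since the symbol is alternating,
\begin{equation}\label{eq:obstruction}
o(E/F)_M=(u,w)_2.
\end{equation}
The same formula holds over any field $K\supset M$ such that $E\otimes_MK$ is a field, with any two Kummer generators of $E\otimes_M K$ over $K$.

\begin{proposition}\label{prop:obstruction}
If $o(E/F)\neq0$, then $E/F$ is adequate. Conversely, if $\Br(S)=0$ and $\Br(E/F)$ has an element of order $4$, then $o(E/F)\ne0$.
\end{proposition}

\begin{proof}
For odd $\ell$, Proposition~\ref{prop:cyclic} with $A=1$ gives an element of order $|\Sigma|_\ell$ in $\Br(E/F)$. For $\ell=2$, note that $E$ splits $(u,w)_4$. So it splits $\alpha=\cores_{M/F}(u,w)_4$. By \eqref{eq:obstruction}, and because $[M:F]$ is odd,
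\[
2\alpha=\cores_{M/F}\bigl(o(E/F)_M\bigr)=o(E/F).
\]
If $o(E/F)\neq0$, then $\alpha$ has order $4$ and Lemma~\ref{lem:adequate} applies.

For the converse, let $\alpha\in\Br(E/F)$ have order $4$. Since $\Br(S)=0$, purity shows that $2\alpha$ has a nonzero residue at some divisorial valuation $v$. As $[M:F]$ is odd, $v$ has an extension $v_1$ to $M$ with odd ramification index and odd residue degree. Let $\kappa$ be the residue field of $v_1$. The residue $\chi\in H^1(\kappa,\bQ/\bZ)$ of $\alpha_M$ then has order $4$.

Extend $v_1$ to $E$, with ramification index $e$ and residue field $\kappa'$. The inertia group is a cyclic subgroup of $V$, so $e\le2$. The group of $\kappa'/\kappa$ has exponent at most $2$. Since $\alpha_E=0$, the character $e\chi$ vanishes over $\kappa'$. This forces $e=2$ and $[\kappa':\kappa]=2$. Hence
\[
E\otimes_MM_{v_1}=M_{v_1}(\sqrt s,\sqrt t),
\]
where $s$ is a unit with nonsquare residue and $t$ is a uniformizer. Over $M_{v_1}$ the class $o(E/F)$ becomes $(s,t)_2$, which is nonzero by \eqref{eq:order}.
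\end{proof}

\subsection{Symmetric Hilbert modular surfaces}

Suppose now that $p\equiv5\pmod8$. Let $\cO$ be the ring of integers of $\bQ(\sqrt p)\subset\mathbb R$, with conjugation $x\mapsto x'$, and put $\mathfrak p=(\sqrt p)$. Let $\bH$ be the upper half plane. The group $\Delta=\SL_2(\cO)/\{\pm1\}$ acts on $\bH^2$ by $\gamma(z_1,z_2)=(\gamma z_1,\gamma'z_2)$. The involution $\tau(z_1,z_2)=(z_2,z_1)$ satisfies $\tau\gamma\tau=\gamma'$. The group $\hat\Delta=\Delta\rtimes\langle\tau\rangle$ acts faithfully and properly discontinuously. The quotient $\hat\Delta\backslash\bH^2$ is the \emph{symmetric Hilbert modular surface}. It is defined in the same way for every prime $p\equiv1\pmod 4$.

\begin{theorem}[Hirzebruch {\cite{Hir78}}]\label{thm:hirzebruch}
Let $p\equiv1\pmod4$ be prime. The symmetric Hilbert modular surface of $\bQ(\sqrt p)$ is rational if $p<193$ or $p\in\{197,229,269,293,317\}$.
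\end{theorem}

The primes in this theorem which are congruent to $5$ modulo $8$ are those in \eqref{eq:primes}.

We have $\cO/\mathfrak p=\bF_p$ and $x'\equiv x\pmod{\mathfrak p}$ for all $x\in\cO$. Hence reduction modulo $\mathfrak p$ extends to a surjection
\[
r\colon\hat\Delta\to\Sigma,\qquad r(\tau)=1.
\]
Put $Y=\ker(r)\backslash\bH^2$. It is the quotient by $\tau$ of the Hilbert modular surface of level $\mathfrak p$, and so it is an irreducible normal quasi-projective surface; see \cite{vdG}. The group $\Sigma$ acts faithfully and algebraically on $Y$, and $Y/\Sigma=\hat\Delta\backslash\bH^2$.

\begin{proposition}\label{prop:hilbert}
The lifting obstruction of $\bC(Y)/\bC(Y)^\Sigma$ is nonzero.
\end{proposition}

\begin{proof}
Since $p\equiv1\pmod 4$ is prime, $\cO$ has a unit $\varepsilon>0$ with $\varepsilon\varepsilon'=-1$. Put
\[
\gamma=\begin{pmatrix}\varepsilon&0\\0&\varepsilon^{-1}\end{pmatrix},\qquad
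\eta=\begin{pmatrix}0&-\varepsilon\\ \varepsilon^{-1}&0\end{pmatrix},\qquad
\sigma=\gamma\tau.
\]
We have $\varepsilon^2\equiv\varepsilon\varepsilon'=-1\pmod{\mathfrak p}$. So the reductions of $\gamma$ and $\eta$ have square $-1$ and anticommute. Thus $r(\sigma)$ and $r(\eta)$ generate a Sylow $2$-subgroup $V$ of $\Sigma$.

Use the coordinates $x_1=z_1/\varepsilon$ and $x_2=\varepsilon z_2$ on $\bH^2$. Then
\[
\sigma(x_1,x_2)=(x_2,x_1),\qquad \eta(x_1,x_2)=(-1/x_1,-1/x_2).
\]
Hence $\langle\sigma,\eta\rangle$ is a Klein four-group, which $r$ identifies with $V$. It fixes the point $x_1=x_2=i$. Put $y_j=(x_j-i)/(x_j+i)$. The functions $s=y_1+y_2$ and $t=y_1-y_2$ are local coordinates at the fixed point, and
\[
\sigma(s,t)=(s,-t),\qquad\eta(s,t)=(-s,-t).
\]

Pull rational functions on $Y$ back to $\bH^2$ and expand them at the fixed point. This gives a $V$-equivariant embedding $\bC(Y)\to\bC((s))((t))$. It sends $M=\bC(Y)^V$ into $K=\bC((s^2))((t^2))$. The induced map
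\[
\bC(Y)\otimes_MK\to\bC((s))((t))
\]
is a morphism of $V$-Galois algebras over $K$, and hence an isomorphism. By \eqref{eq:obstruction}, the obstruction becomes $(s^2,t^2)_2$ over $K$. This class is nonzero, because its residue $s^2$ is not a square in $\bC((s^2))$.
\end{proof}

\begin{corollary}\label{cor:N}
Condition \eqref{eq:N} holds for every $F$ and every $p$ in \eqref{eq:primes}.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:hirzebruch} and Proposition~\ref{prop:hilbert}, the field $F_0=\bC(\bP^2)$ has a $\Sigma$-extension $E_0$ with $o(E_0/F_0)\ne0$.

Embed $S$ in a projective space, with degree $d$. If $d$ is odd, take a general linear projection $S\to\bP^2$. If $d$ is even, project from a general centre passing through one general point of $S$; this gives a rational map of degree $d-1$. In both cases $F$ becomes an extension of $F_0$ of odd degree. After composing with a general element of $\PGL_3(\bC)$, we may assume that the branch curves of $F/F_0$ and $E_0/F_0$ have no common component.

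Then $E_0\cap F$ is unramified along every curve of $\bP^2$. By purity of the branch locus and the simple connectedness of $\bP^2$, it equals $F_0$. So $E_0F/F$ has group $\Sigma$. Its obstruction is $o(E_0/F_0)_F$, which is nonzero because $[F:F_0]$ is odd.
\end{proof}

\section{The structure of $G$ and the proof of the main theorem}\label{sec:groups}

It remains to show that the three constructions reach every group in Theorem~\ref{thm:main}. Groups satisfying \eqref{eq:S} have metacyclic Sylow subgroups, and Chillag and Sonn \cite{CS} studied such groups in connection with admissibility over $\bQ$. We derive what we need directly from the following theorem.

\begin{theorem}[Walter {\cite{Wal}}]\label{thm:walter}
Let $G$ be a finite group with abelian Sylow $2$-subgroups and no nontrivial normal subgroup of odd order. Then the subgroup generated by the $2$-elements of $G$ is the direct product of a $2$-group and nonabelian simple groups. Each simple factor is $\PSL_2(2^m)$ with $m\ge2$, or is $\PSL_2(q)$ with $q>3$ and $q\equiv\pm3\pmod8$, or has Sylow $2$-subgroups $(\bZ/2)^3$.
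\end{theorem}

\begin{proposition}\label{prop:structure}
Let $G\neq1$ satisfy \eqref{eq:S}. Then one of the following holds.
\begin{enumerate}
\item $G$ is solvable and has a nontrivial normal Sylow subgroup.
\item $G\simeq O\times\PSL_2(p)$, where $O$ has odd order and $p\ge5$ is a prime with $p\equiv\pm3\pmod8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be a Sylow $\ell$-subgroup. The group $N_G(Q)/C_G(Q)$ has order prime to $\ell$, so it acts faithfully on $Q/\ell Q$. Its order therefore divides $(\ell-1)^2(\ell+1)$.

Suppose that $|G|$ is odd, and let $\ell$ be its smallest prime divisor. Every prime divisor of $(\ell-1)^2(\ell+1)$ is less than $\ell$, so $N_G(Q)=C_G(Q)$. By Burnside's transfer theorem, $G$ has a normal $\ell$-complement. By induction, (1) holds.

Now let $|G|$ be even, and let $Q$ be a Sylow $2$-subgroup. If $N_G(Q)=C_G(Q)$, then $G$ has a normal $2$-complement and (1) holds again. Otherwise $Q/2Q$ is a simple $N_G(Q)$-module of order $4$. This has two consequences. First, $Q=[Q,N_G(Q)]\subseteq[G,G]$. Second, no quotient of $Q$ by a proper $N_G(Q)$-stable subgroup is cyclic.

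Let $O$ be the largest normal subgroup of $G$ of odd order. It is solvable by the odd case. Let $W$ be a chief factor of $G$ inside $O$. It is a vector space of dimension at most $2$ over a prime field of odd characteristic. Since $Q\subseteq[G,G]$, the image of $Q$ in $\GL(W)$ lies in $\SL(W)$, which has at most one involution. This image is thus cyclic, and so it is trivial. Hence $Q$ acts trivially on every factor of a normal series of $O$. The orders being coprime, $Q$ centralizes $O$. So does the normal closure $R$ of $Q$.

Apply Theorem~\ref{thm:walter} to $G/O$. Each simple factor in that theorem contains $(\bZ/2)^2$, and $\PSL_2(4)\simeq\PSL_2(5)$. By \eqref{eq:S}, the group $\bar R=RO/O$ is therefore either a $2$-group or a single $\PSL_2(q)$ with $q>3$ and $q\equiv\pm3\pmod8$. In the first case $O\times Q$ is normal in $G$. Then $Q$ is normal and $G/Q$ has odd order, so (1) holds.

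In the second case write $q=p^f$. Condition \eqref{eq:S} gives $f\le2$. Odd squares are congruent to $1$ modulo $8$, so $q=p$. The centralizer of $\bar R$ in $G/O$ is normal and meets $\bar R$ trivially. It thus has odd order, and so it is trivial. Hence $G/O$ embeds in $\operatorname{Aut}(\bar R)=\PGL_2(p)$. Since $\bar R$ has odd index in $G/O$, we get $G/O=\bar R$.

Finally, $R$ is a central extension of $\PSL_2(p)$ by the group $R\cap O$ of odd order. The perfect group $\PSL_2(p)$ has Schur multiplier of order $2$, so this extension splits. As $R$ is generated by $2$-elements, $R\cap O=1$. Therefore $G=O\times R$.
\end{proof}

\begin{corollary}\label{cor:devissage}
Let $G\ne1$ be unimodular and satisfy \eqref{eq:S}, and suppose that $G$ is not a nonabelian simple group. Then $G=A\rtimes H$, where $A\neq1$ is an abelian $\ell$-group and one of the following holds.
\begin{enumerate}
\item[(a)] $A$ is cyclic, and the Sylow $\ell$-subgroups of $H$ are cyclic and centralize $A$.
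\item[(b)] $A\simeq(\bZ/q)^2$, the order of $H$ is prime to $\ell$, and $H$ acts on $A/\ell A$ with determinant $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:structure}, we can write $G=G_1\times\Sigma$ with $G_1\neq1$ solvable. Here either $\Sigma=1$, or $\Sigma=\PSL_2(p)$ and $|G_1|$ is odd. Let $P\ne1$ be a normal Sylow $\ell$-subgroup of $G_1$. By the Schur--Zassenhaus theorem it has a complement $H_1$ in $G_1$. Put $H_2=H_1\times\Sigma$, so that $G=P\rtimes H_2$.

If $\ell$ divides $|\Sigma|$, then $\ell$ is odd and the Sylow $\ell$-subgroups of $H_2$ are cyclic and nontrivial. By \eqref{eq:S}, the group $P$ is cyclic, and (a) holds with $A=P$.

Otherwise $|H_2|$ is prime to $\ell$. Then $P$ is a direct product of $H_2$-stable homocyclic subgroups whose Frattini quotients are simple modules \cite[\S5.2]{Gor}. If $P/\ell P$ is simple of order $\ell^2$, it is a chief factor of $G$, and (b) holds with $A=P$. If not, then $P=A\times A'$ with $A\ne1$ and $A'$ both cyclic and $H_2$-stable. In this case (a) holds with $H=A'\rtimes H_2$.
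\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The description of $G$ in (2) is Proposition~\ref{prop:structure}, and (3) is Corollary~\ref{cor:N}.

We prove (1) and the sufficiency in (2) by induction on $|G|$. The trivial group is admissible. Under \eqref{eq:N}, so is $\PSL_2(p)$, by Proposition~\ref{prop:obstruction}. In all other cases write $G=A\rtimes H$ as in Corollary~\ref{cor:devissage}. The quotient $H$ is unimodular, satisfies \eqref{eq:S}, and has the same nonabelian composition factors as $G$. By induction there is an adequate extension $E_0/F$ with group $H$.

Proposition~\ref{prop:cyclic} or Proposition~\ref{prop:unimodular} gives a $G$-extension $E\supset E_0$ such that $\Br(E/F)$ has an element of order $|G|_\ell$. For a prime $\ell'\neq\ell$, the subgroup $\Br(E_0/F)$ has an element of order $|H|_{\ell'}=|G|_{\ell'}$. By Lemma~\ref{lem:adequate}, the extension $E/F$ is adequate.

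For the necessity in (2), suppose that $\Br(S)=0$ and that $E/F$ is adequate with group $O\times\PSL_2(p)$. By Lemma~\ref{lem:adequate}, there is a class $\alpha\in\Br(E/F)$ of order $4$. Since $[E:E^O]$ is odd, $E^O$ already splits $\alpha$. Proposition~\ref{prop:obstruction} now gives $o(E^O/F)\ne0$.
\end{proof}

\section{Applications and complements}

Corollary~\ref{cor:simple} is immediate, because the groups in question satisfy \eqref{eq:S} and have no abelian chief factors.

\begin{proof}[Proof of Corollary~\ref{cor:72}]
Necessity is \cite[Corollary~3.8]{HHK}. Let $G$ satisfy \eqref{eq:S}, with $|G|<72$. If $G$ is not solvable, it is $A_5$. It therefore suffices to show that $G$ is unimodular.

Let $W$ be a chief factor of order $\ell^2$ with $\ell$ odd, and let $\bar G$ be the image of $G$ in $\GL(W)$. The Sylow $\ell$-subgroups are abelian, so they centralize $W$. Hence $|\bar G|$ is prime to $\ell$, and $|G|\ge\ell^2|\bar G|$. Since $\bar G$ is irreducible, $|\bar G|\geq3$. This forces $\ell=3$ and $|\bar G|=4$. An irreducible abelian group is cyclic, so $\bar G$ is generated by an element with characteristic polynomial $X^2+1$. Its determinant is $1$.
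\end{proof}

\begin{example}
Let $\ell$ be odd, let $q$ be a power of $\ell$, and let $m\ge3$ divide $\ell+1$. Let $B$ be the ring of integers of the unramified quadratic extension of $\bQ_\ell$. The group $\mu_m\subset B^\times$ consists of elements of norm $1$. So $(B/qB)\rtimes\mu_m$ is admissible over $F$, although it has no nontrivial cyclic normal subgroup.

The group $(\bZ/7\rtimes\bZ/3)\times\bZ/5\times A_5$ is also admissible over $F$. Here the Sylow subgroups at $3$ and $5$ have rank $2$, and each is shared between the solvable factor and the simple factor.
\end{example}

Without condition \eqref{eq:N}, our construction misses a division algebra by a factor of at most $2$, whatever the prime $p$.

\begin{corollary}
Let $G$ be any unimodular group satisfying \eqref{eq:S}. Then there is a Galois extension $E/F$ with group $G$ which is a maximal subfield of $D$ or of $M_2(D)$, for some central division algebra $D$ over $F$.
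\end{corollary}

\begin{proof}
We may assume that $G=O\times\Sigma$ with $\Sigma=\PSL_2(p)$. By the Riemann existence theorem, $\bC(x)$ has a $\Sigma$-extension, and hence so does $\bC(x,y)$. The proof of Corollary~\ref{cor:N} then gives a $\Sigma$-extension $E_0/F$.

Let $C\subset\Sigma$ have order $2$, and put $M=E_0^C$. Take the valuations $v_1$ and $v$ and the unit $u$ as at the start of the proof of Proposition~\ref{prop:cyclic}, so that $E_0=M(\sqrt u)$. Choose $y\in M^\times$ to be a uniformizer at $v_1$ and a square in the other completions over $v$. The class $\cores_{M/F}(u,y)_2$ lies in $\Br(E_0/F)$ and is nonzero over $F_v$. Together with Proposition~\ref{prop:cyclic} for $A=1$, this gives an element of order $|\Sigma|/2$ in $\Br(E_0/F)$.

The induction in the proof of Theorem~\ref{thm:main} now involves only odd primes. It yields a $G$-extension $E$ such that $\Br(E/F)$ has an element of order $|G|/2$. The corresponding crossed product has degree $|G|$ and index divisible by $|G|/2$.
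\end{proof}

\begin{remark}
Unimodularity is needed only in Proposition~\ref{prop:unimodular}, and that proof cannot do without it. In general, $H$ acts on the symbol $\beta$ through the inverse of the determinant character. If this character is nontrivial, the sum of the conjugates of $\beta$ is zero. We do not know whether $\bF_9\rtimes\bF_9^\times$ or $\PSL_2(11)$ is admissible over $\bC(x,y)$.
\end{remark}

\end{document}
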